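\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Thompson's conjecture\\ for real reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evens and Lu used Poisson geometry to prove a strong form of Thompson's
conjecture: multiplication in the Iwasawa subgroup $AN$ of a real reductive
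group becomes addition in $\fp$ after an equivariant diffeomorphism that respects
orbits. We derive their theorem from two identities between hyperbolic
functions and one ordinary differential equation.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Thompson conjectured that the logarithms of the singular values of matrices
with product $1$ obey the same constraints as the eigenvalues of Hermitian
matrices with sum $0$. Klyachko \cite{Kl} proved this by harmonic analysis.
Alekseev, Meinrenken, and Woodward \cite{AMW} found a proof through Poisson Lie
groups that also covers quasi-split real groups (see \cite{AM} for later
developments). Kapovich, Leeb, and Millson \cite{KLM} treated all real
semi-simple groups by studying weighted configurations at infinity of the
symmetric space. Evens and Lu \cite{EL} proved a stronger statement, Theorem
\ref{thm_main} below, in which all the multiplicative problems are carried to
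the additive ones by a single diffeomorphism. They pass to the
complexification, apply a Poisson version of the Moser argument of \cite{AMW},
and descend to the given group by comparing it with a quasi-split real form.

This note gives a direct proof of Theorem \ref{thm_main}. It takes place in
the real group itself and uses no symplectic or Poisson geometry and no theory
of real forms. Apart from calculus, it needs only the Cartan and Iwasawa
decompositions and the formula for the derivative of the exponential map.

The plan is to rescale the variables and to compensate for the rescaling by a
flow along the orbits of a maximal compact subgroup. This plan is not new. It goes back to Kashiwara and Vergne
\cite{KV}, and Rouvi\`ere \cite{Ro1,Ro2} adapted it to symmetric spaces, where
it yields the case $l=2$ of Proposition \ref{prop_flow} near the origin; see
also \cite{To}. The proofs in \cite{AMW,EL} use the same rescaling, and they get
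a global flow from the compactness of the orbits, as we do. The difficulty is
to produce a suitable vector field that is smooth everywhere, and this is where
those proofs need Poisson geometry. Our contribution is Proposition
\ref{prop_polygon}, an explicit identity for geodesic polygons from which such
a vector field can be read off. Its role resembles that of the formula
$\log(e^xe^y)=x+y+[x,a]+[y,b]$ in the treatment of the quadratic
Kashiwara--Vergne problem by Alekseev and Torossian \cite{AT}. No result of the
papers mentioned so far is used in the proof.

Section \ref{sec_conjecture} contains the statement of Theorem \ref{thm_main}
and the deduction of Thompson's conjecture. We establish the identity for
polygons in Section \ref{sec_polygons} and prove the theorem in Section
\ref{sec_proof}.

\section{Thompson's conjecture}
\label{sec_conjecture}

We work in the generality of \cite{EL}, dropping the subscript $0$ used there.
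Thus $G$ is an open subgroup of the fixed point group of an anti-holomorphic
involution of a connected complex reductive algebraic group. It may be
disconnected and may have a center. Let $\fg=\fk+\fp$ be a Cartan decomposition
of its Lie algebra, with Cartan involution $\theta$. Let $G=KAN$ be a compatible
Iwasawa decomposition, where $A=\exp\fa$ and $\fa$ is maximal abelian in $\fp$.
We need the following standard facts (\cite[\S 2.1]{Wa}, \cite[\S VII.2]{Kn}).
\begin{itemize}
\item[1)] The group $K$ is compact, has Lie algebra $\fk$, and preserves $\fp$.
There is an inner product on $\fg$ for which $\ad Y$ is symmetric for all
$Y\in\fp$.
\item[2)] The maps $\fp\times K\to G$, $(Y,k)\mapsto e^Yk$, and
$AN\times K\to G$, $(b,k)\mapsto bk$, are diffeomorphisms.
\end{itemize}
By 2), there are smooth maps $\mu:G\to\fp$ and $p:G\to AN$ characterized by
\[
gK=e^{\mu(g)}K=p(g)K .
\]
The group $K$ acts on $\fp$ by $\Ad$ and on $AN$ by $k\cdot b=p(kb)$. The map
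\[
E:\fp\longrightarrow AN,\qquad E(Y)=p(e^Y),
\]
is a $K$--equivariant diffeomorphism. It satisfies $p=E\circ\mu$, and
$E(\lambda)=e^\lambda$ for $\lambda\in\fa$.

Fix $l\geq1$. For $\xi\in\fp^l$ and $b\in(AN)^l$, put
\[
\mathbf a(\xi)=\xi_1+\cdots+\xi_l,\qquad
\mathbf m(b)=b_1\cdots b_l,\qquad
\nu(b)=(b_1,\,b_1b_2,\,\ldots,\,b_1\cdots b_l).
\]
We let $K$ act diagonally on $\fp^l$. On $(AN)^l$ we use the {\it twisted
diagonal action} $\mathcal T_k=\nu^{-1}\circ\delta_k\circ\nu$, where $\delta_k$
is the diagonal action of $k$.

\begin{nota}
Given $\Lambda=(\lambda_1,\ldots,\lambda_l)\in\fa^l$, we write
\[
O_\Lambda=\prod_{j=1}^l\Ad_K\lambda_j\subset\fp^l,\qquad
D_\Lambda=\prod_{j=1}^l K\cdot e^{\lambda_j}\subset(AN)^l .
\]
\end{nota}

The theorem to be proved is Theorem 2.2 of \cite{EL}.

\begin{thm}[Evens--Lu]
\label{thm_main}
For each $l\geq1$ there exists a $K$--equivariant diffeomorphism
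$L:(AN)^l\to\fp^l$ that satisfies $\mathbf m=E\circ\mathbf a\circ L$ and maps
$D_\Lambda$ onto $O_\Lambda$ for all $\Lambda\in\fa^l$.
\end{thm}

\begin{cor}[Thompson's conjecture]
\label{cor_thompson}
For all $\Lambda\in\fa^l$ there is a homeomorphism
\[
\{b\in D_\Lambda:\ b_1\cdots b_l=e\}/K\ \cong\
\{\xi\in O_\Lambda:\ \xi_1+\cdots+\xi_l=0\}/K .
\]
\end{cor}

\begin{proof}
As $E^{-1}(e)=0$, the map $L$ restricts to an equivariant homeomorphism between
the two sets in braces.
\end{proof}

\begin{rem}
The statement about singular values and eigenvalues in Section \ref{sec_intro}
comes from $G=GL(n,\C)$, regarded as a real group. Its analogue for real
matrices comes from $G=GL(n,\R)$.
\end{rem}

\section{An identity for polygons in $G/K$}
\label{sec_polygons}

Consider the functions
\[
u(x)=\coth x-\frac1x,\qquad v(x)=\frac1x-\frac1{\sinh x},\qquad
w_s(x)=\frac{\sinh sx}{\sinh x}\quad(s\in\R).
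\]
Their singularities at $0$ are removable, so they are holomorphic in the strip
$|\operatorname{Im}x|<\pi$. The functions $u$ and $v$ are odd, and $w_s$ is even.
Direct substitution gives
\begin{align}
\frac{e^x-1}{x}&=1+u(x)+e^x\,v(x),\label{eq_odd}\\
e^{sx}&=w_{1-s}(x)+e^x\,w_s(x).\label{eq_even}
\end{align}

For $Y\in\fp$, the operator $\ad Y$ is diagonalizable with real eigenvalues, so
we may apply any of these functions $f$ to it. By Cauchy's integral formula,
$f(\ad Y)$ is smooth in $Y$, and jointly in $(s,Y)$ when $f=w_s$. Since
$\theta f(\ad Y)\theta^{-1}=f(-\ad Y)$, we have
\begin{equation}
\label{eq_parity}
u(\ad Y)\,\fp\subset\fk,\qquad v(\ad Y)\,\fp\subset\fk,\qquad
w_s(\ad Y)\,\fk\subset\fk .
\end{equation}
In the next lemma, $K$ acts on $G$ by conjugation.

\begin{lem}
\label{lem_triangle}
There are smooth $K$--equivariant maps $R_0,R_1,R_2:G\times\fp\to\fk$, vanishing
on $G\times\{0\}$, such that at every point $(g,X)$,
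\[
\Ad_gX=\mu(ge^X)-\mu(g)+R_0+\Ad_gR_1+\Ad_{ge^X}R_2 .
\]
\end{lem}

\begin{proof}
Write $ge^{sX}=e^{Y(s)}k(s)$ with $Y(s)\in\fp$ and $k(s)\in K$, and put
$y=\ad Y(s)$ and $x=\ad X$. Take the right logarithmic derivative in $s$ of both
sides. The formula for the derivative of $\exp$ \cite[Ch.~II, Theorem 1.7]{He},
followed by \eqref{eq_odd}, gives
\[
\Ad_gX=\frac{e^y-1}{y}\,\dot Y+e^y(\dot kk^{-1})
=\dot Y+u(y)\dot Y+e^y\bigl(v(y)\dot Y+\dot kk^{-1}\bigr).
\]
Since $e^y=\Ad_g\,e^{sx}\Ad_k^{-1}$, the last term equals $\Ad_g\,e^{sx}C$, where
\[
C=\Ad_k^{-1}\bigl(v(y)\dot Y+\dot kk^{-1}\bigr).
\]
Expanding $e^{sx}$ by \eqref{eq_even}, we obtain
\[
\Ad_gX=\dot Y+u(y)\dot Y+\Ad_g\,w_{1-s}(x)C+\Ad_{ge^X}\,w_s(x)C .
\]
Integration over $0\leq s\leq1$ gives the required formula, with
\[
R_0=\int_0^1u(y)\dot Y\,ds,\qquad
R_1=\int_0^1w_{1-s}(x)C\,ds,\qquad
R_2=\int_0^1w_s(x)C\,ds .
\]
By \eqref{eq_parity}, $C$ and the three integrands lie in $\fk$. The integrands
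are smooth in $(s,g,X)$. They vanish when $X=0$, because $Y$ and $k$ are then
constant. Finally, conjugating $g$ and $X$ by an element of $K$ conjugates $Y$
and $k$, and hence each $R_i$, by the same element.
\end{proof}

For $X=(X_1,\ldots,X_l)\in\fp^l$, define
\begin{equation}
\label{eq_Z}
g_0=e,\qquad g_j=g_j(X)=e^{X_1}\cdots e^{X_j},\qquad Z=Z(X)=\mu(g_l).
\end{equation}
These maps are smooth and $K$--equivariant.

\begin{prop}
\label{prop_polygon}
There are smooth $K$--equivariant maps $B_0,\ldots,B_l:\fp^l\to\fk$, vanishing
at $0$, such that
\begin{equation}
\label{eq_polygon}
Z=\sum_{j=1}^l\Ad_{g_{j-1}}X_j+\sum_{j=0}^l\Ad_{g_j}B_j .
\end{equation}
\end{prop}

\begin{proof}
Add the identities of Lemma \ref{lem_triangle} for the pairs $(g_{j-1},X_j)$,
$1\leq j\leq l$. The differences $\mu(g_j)-\mu(g_{j-1})$ add up to $Z$. Writing
$R_i^j=R_i(g_{j-1},X_j)$ and $R_1^{l+1}=0$, we get \eqref{eq_polygon} with
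\[
B_0=-R_1^1-\sum_{j=1}^lR_0^j,\qquad B_j=-R_2^j-R_1^{j+1}\quad(1\leq j\leq l).
\qedhere
\]
\end{proof}

\begin{rem}
The points $g_0K,\ldots,g_lK$ are the vertices of a geodesic polygon in $G/K$.
The element $\Ad_{g_{j-1}}X_j$ generates the translation along its $j$-th side,
and $-Z$ generates the translation along the side that closes it. The subalgebra
$\Ad_{g_j}\fk$ consists of the infinitesimal rotations about $g_jK$. So
\eqref{eq_polygon} says that the infinitesimal translations around a closed
polygon add up to a sum of infinitesimal rotations about its vertices. The
rotations depend smoothly on the polygon, even where it degenerates.
\end{rem}

\section{The proof of Theorem \ref{thm_main}}
\label{sec_proof}

We begin by using $X_1,\ldots,X_l$ as coordinates on $(AN)^l$. Define
\[
\Psi:\fp^l\longrightarrow(AN)^l,\qquad
\Psi(X)=\nu^{-1}\bigl(p(g_1),\ldots,p(g_l)\bigr).
\]

\begin{lem}
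\label{lem_coordinates}
The map $\Psi$ is a $K$--equivariant diffeomorphism,
$\mathbf m\circ\Psi=E\circ Z$, and $\Psi(O_\Lambda)=D_\Lambda$ for all
$\Lambda\in\fa^l$.
\end{lem}

\begin{proof}
The equation $\Psi(X)=b$ means that $b_1\cdots b_j\in g_jK$ for all $j$.
Equivalently, $X_j=\mu(g_{j-1}^{-1}b_1\cdots b_j)$ for all $j$. This determines
$X_1,\ldots,X_l$ successively as smooth functions of $b$, so $\Psi$ is a
diffeomorphism. It is equivariant because $p(kg_jk^{-1})=k\cdot p(g_j)$, and
$\mathbf m(\Psi(X))=p(g_l)=E(Z)$.

Write $b_1\cdots b_j=g_jk_j$ with $k_j\in K$, and let $k_0=e$. Then
$b_j=k_{j-1}^{-1}e^{X_j}k_j$, so $b_j=k_{j-1}^{-1}\cdot E(X_j)$. Hence
$b_j\in K\cdot e^{\lambda_j}$ if and only if $X_j\in\Ad_K\lambda_j$.
\end{proof}

It remains to turn $Z$ into $\mathbf a$. With $B_j$ as in Proposition
\ref{prop_polygon}, put $F_j=B_0+\cdots+B_{j-1}$ for $1\leq j\leq l+1$. Let $V$
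be the vector field on $\fp^l$ with components
\[
V_j(X)=X_j+[F_j(X),X_j],\qquad 1\leq j\leq l .
\]

\begin{lem}
\label{lem_euler}
For all $X\in\fp^l$, we have $dZ_X(V(X))=Z(X)$.
\end{lem}

\begin{proof}
Fix $X$, and evaluate $F_j$, $B_j$, $g_j$, and $Z$ at $X$. The curve
$X_j(r)=(1+r)\Ad_{\exp(rF_j)}X_j$ in $\fp^l$ has velocity $V(X)$ at $r=0$, and
\[
e^{X_j(r)}=e^{rF_j}\,e^{(1+r)X_j}\,e^{-rF_j}.
\]
The right logarithmic derivative of $g_l(X(r))$ at $r=0$ is therefore
\begin{align*}
\sum_{j=1}^l\bigl(\Ad_{g_{j-1}}(X_j+F_j)-\Ad_{g_j}F_j\bigr)
&=\sum_{j=1}^l\Ad_{g_{j-1}}X_j+\sum_{j=0}^l\Ad_{g_j}B_j-\Ad_{g_l}F_{l+1}\\
&=Z-\Ad_{g_l}F_{l+1},
\end{align*}
by \eqref{eq_polygon}. Thus $g_l(X(r))$ has the same value and velocity at $r=0$
as the curve $c(r)=e^{rZ}g_le^{-rF_{l+1}}$. Since $g_l\in e^ZK$ and
$F_{l+1}\in\fk$, we have $\mu(c(r))=(1+r)Z$, whose derivative is $Z$.
\end{proof}

\begin{prop}
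\label{prop_flow}
There is a $K$--equivariant diffeomorphism $\Phi$ of $\fp^l$ such that
$Z\circ\Phi=\mathbf a$ and $\Phi(O_\Lambda)=O_\Lambda$ for all $\Lambda\in\fa^l$.
\end{prop}

\begin{proof}
Since $F_j(0)=0$, we have $F_j(tY)=tf_j(t,Y)$, where
\[
f_j(t,Y)=\int_0^1(dF_j)_{rtY}(Y)\,dr
\]
is a smooth map $\R\times\fp^l\to\fk$ that is equivariant in $Y$. Consider the
differential equation
\begin{equation}
\label{eq_ode}
\dot Y_j=[f_j(t,Y),Y_j],\qquad 1\leq j\leq l .
\end{equation}
Its right side is $K$--equivariant and is tangent to every product of
$K$--orbits in $\fp^l$. These products are compact submanifolds. Hence the
solutions exist for all $t$, and the map $\Phi:Y(0)\mapsto Y(1)$ is a
$K$--equivariant diffeomorphism of $\fp^l$ that maps each $O_\Lambda$ onto
itself.

Let $Y(t)$ be the solution with $Y(0)=\xi$, and put $X(t)=tY(t)$ and
$\zeta(t)=Z(X(t))$. By \eqref{eq_ode} we have $t\dot X=V(X)$, so
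$t\dot\zeta=\zeta$ by Lemma \ref{lem_euler}. Thus $\zeta(t)/t$ is constant for
$t>0$. As $\zeta(0)=0$, letting $t\to0$ gives
\[
Z(\Phi(\xi))=\zeta(1)=\dot\zeta(0)=dZ_0(\xi).
\]
Finally, $dZ_0=\mathbf a$, because $Z(0,\ldots,X_j,\ldots,0)=X_j$ for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $L=(\Psi\circ\Phi)^{-1}$. By Lemma \ref{lem_coordinates} and Proposition
\ref{prop_flow}, this is a $K$--equivariant diffeomorphism that maps each
$D_\Lambda$ onto $O_\Lambda$, and
\[
\mathbf m\circ L^{-1}=\mathbf m\circ\Psi\circ\Phi=E\circ Z\circ\Phi
=E\circ\mathbf a .\qedhere
\]
\end{proof}

\begin{rem}
The map $L$ constructed here is real-analytic, and so is its inverse. Indeed,
the decompositions in 2) and the operators $f(\ad Y)$ are analytic, and
analyticity is preserved by integration over $[0,1]$ and by passing to the flow
of a differential equation. For complex $G$, the methods of \cite{AMW,AM} also
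give compatibility with Poisson structures. That property is not part of
Theorem \ref{thm_main}, and we do not claim it for our $L$.
\end{rem}

\end{document}
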